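# A virial proof of the sharp bilinear Strichartz estimate on hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavrus recently proved Bourgain's bilinear Strichartz estimate on $\mathbb H^n$, using an explicit formula for the integral of three spherical functions. We give an elementary proof. The gain for separated frequencies follows from the convexity of the distance function and integration by parts, by the same argument in every dimension $n\ge 2$. Sharpness follows from the local conservation of mass.

## 1. Introduction

Let $X=\mathbb H^n$, with $n\geq 2$, and put $\rho=(n-1)/2$. The spectrum of $-\Delta$ is parametrized as $\lambda^2+\rho^2$, $\lambda\ge0$. For dyadic $L\ge 1$, let $E_L\subset L^2(X)$ be the spectral subspace on which $\lambda\in[L/4,4L]$, or $\lambda\in[0,4]$ if $L=1$. Equivalently, $E_L$ consists of the functions whose Helgason–Fourier transform is supported in that interval. Implicit constants depend only on $n$.

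**Theorem** (Gavrus [6, Theorem 1.1]). *Let $N\ge M\ge1$ be dyadic, $f\in E_N$, $g\in E_M$, $u=e^{it\Delta}f$ and $v=e^{it\Delta}g$. Then*
$$
\|uv\|_{L^2(\mathbb R\times X)}\lesssim M^{\frac{n-1}{2}}N^{-\frac12}\,\|f\|_2\|g\|_2. \tag{1}
$$
*The estimate is sharp: for all such $N,M$, the reverse inequality holds for some nonzero $f\in E_N$, $g\in E_M$.*

The same statements follow for $\bar uv$ and $u\bar v$, which have the same modulus as $uv$.

### Previous work

The Euclidean estimate originates with Bourgain [3]. Wilson and Yu [14], in a radial problem on $\mathbb H^3$, transferred a bilinear estimate from $\mathbb R^3$ by a change of variables.

To my knowledge, the only previous proof of the Theorem is that of [6]. For $N\simeq M$ it quotes the linear Strichartz estimate. For $N\gg M$ it diagonalizes a $TT^*$ operator by the space-time Helgason transform. The multiplier contains the integral of three spherical functions, which is evaluated as a quotient of Gamma functions using a dual product formula from the work of Hallnäs–Ruijsenaars and Koornwinder. This quotient is estimated by Stirling's formula and then integrated, with separate arguments for $n=2$ and $n\ge3$. The proof of sharpness relies on the same formula.

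### What is new

The new contribution is the proof. For $N\gg M$ it uses no Fourier transform, special function, kernel bound or Strichartz estimate, and it does not distinguish between dimensions. For $N\simeq M$ we quote the same linear estimate as [6].

The framework is the interaction Morawetz method of Colliander, Keel, Staffilani, Takaoka and Tao [4]. It was combined with the convexity of distance on a product manifold by Hassell, Tao and Wunsch [7] and by Banica, Carles and Staffilani [2]. Its use for bilinear estimates is due to Planchon and Vega [12]. Smoothing the weight at scale $1/M$, and returning to the diagonal by a local elliptic estimate, follows Planchon [11]; see also [5, 13].

Two obstacles remain in this framework. The virial identity controls $\nabla u$ rather than $u$, and it has a bilaplacian error term without a favorable sign. We remove both at once by estimating the *best constant* in a weighted inequality on a finite time interval. Powers of $\Delta$ preserve the class of frequency-localized solutions, so every error term is bounded by that same constant, with a small factor $M/N$. This is done in Section 4.

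### Facts used

Frequency localization enters the upper bound only through the spectral theorem. Since $\lambda^2+\rho^2\simeq L^2$ on $E_L$, for each fixed $k\in\mathbb Z$ and all $f\in E_L$ we have
$$
\Delta^kf\in E_L,\qquad \|\Delta^kf\|_2\lesssim L^{2k}\|f\|_2,\qquad \|\nabla f\|_2\lesssim L\|f\|_2. \tag{2}
$$
Only $-1\le k\le n$ occurs in our estimates. Elements of $E_L$ are smooth, by elliptic regularity.

For comparable frequencies, and only there, we use the linear Strichartz estimate of Anker–Pierfelice [1] and Ionescu–Staffilani [9]:
$$
\|e^{it\Delta}f\|_{L^4(\mathbb R;L^q(X))}\lesssim\|f\|_2,\qquad q=\frac{2n}{n-1}. \tag{3}
$$
Everything else is textbook material and is stated where it is used.

## 2. Reduction to a neighborhood of the diagonal

Write $r=d(x,y)$. We shall prove
$$
\int_{\mathbb R}\iint_{r\le 1/M}|u(t,x)|^2|v(t,y)|^2\,dx\,dy\,dt\lesssim \frac1{MN}\,\|f\|_2^2\|g\|_2^2. \tag{4}
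$$
Informally, two particles with relative speed $N$ stay within distance $1/M$ of each other for a time $O(1/(MN))$.

**Proof that (4) implies (1).** For smooth $\phi$ and $M\geq1$,
$$
|\phi(x)|^2\lesssim M^n\sum_{k=0}^{n}\int_{B(x,1/M)}\big|(M^{-2}\Delta)^k\phi(y)\big|^2\,dy. \tag{5}
$$
To see this, multiply the metric by $M^2$. The ball becomes a unit ball, the Laplacian becomes $M^{-2}\Delta$, and the volume element becomes $M^n dy$. The rescaled metrics have constant curvature in $[-1,0)$, so in normal coordinates on the unit ball they are uniformly elliptic with uniformly bounded derivatives. Thus (5) is the iterated interior elliptic estimate followed by the Sobolev embedding $H^{2n}\subset L^\infty$.

Apply (5) to $\phi=v(t)$, multiply by $|u(t,x)|^2$, and integrate in $t$ and $x$. By (2), each $(M^{-2}\Delta)^kv$ is a solution with initial datum in $E_M$ of norm $\lesssim\|g\|_2$. Hence (4) gives $\|uv\|_2^2\lesssim M^n(MN)^{-1}\|f\|_2^2\|g\|_2^2$, which is (1). $\square$

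**Proof of (4) when $N\le KM$.** Here $K=K(n)$ is a constant that will be fixed in Section 4. The integral operator with kernel $\mathbf 1_{r\le1/M}$ has norm at most $1$ from $L^1$ to $L^\infty$. By Schur's test it has norm $\lesssim M^{-n}$ on $L^2$. By interpolation it has norm $\lesssim M^{-2}$ from $L^{n/(n-1)}$ to $L^n$. The left side of (4) is therefore
$$
\lesssim M^{-2}\int_{\mathbb R}\|u(t)\|_q^2\|v(t)\|_q^2\,dt\lesssim \frac{K}{MN}\,\|f\|_2^2\|g\|_2^2,
$$
by Cauchy–Schwarz and (3). $\square$

## 3. The virial identity on $X\times X$

Let $Z=X\times X$, with Laplacian $\Delta_Z=\Delta_x+\Delta_y$. In Sections 3 and 4, $\nabla$ and $\nabla^2$ denote the gradient and Hessian on $Z$. Define
$$
a=(1+M^2r^2)^{1/2},\qquad W=a^{-3}.
$$
Both functions are smooth on $Z$, because $r^2$ is. With primes denoting derivatives in $r$,
$$
a'=\frac{M^2r}{a}\le M,\qquad a''=M^2W\le\frac{a'}r,\qquad |W'|\le 3MW,\qquad |W''|\lesssim M^2W. \tag{6}
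$$

**Lemma.** *The Hessian $\nabla^2a$ is bounded. For every $\zeta=(\xi,\eta)\in T_xX\times T_yX$,*
$$
\nabla^2a(\zeta,\zeta)\ge M^2W\left(\tfrac12|\xi|^2-|\eta|^2\right),
\qquad\text{and}\qquad |\Delta_Z^2a|\lesssim M^4W. \tag{7}
$$

*Proof.* By continuity we may assume $x\ne y$. Identify $T_xX$ and $T_yX$ by parallel transport along the geodesic from $x$ to $y$, and split vectors into components parallel and perpendicular to it. Let $J$ be the normal Jacobi field with end values $\xi^\perp,\eta^\perp$. The first and second variation formulas for arc length, followed by Cauchy–Schwarz, give
$$
|dr(\zeta)|=|\eta^\parallel-\xi^\parallel|,\qquad
\nabla^2r(\zeta,\zeta)=\int_0^r\big(|J'|^2+|J|^2\big)\ge\frac{|\eta^\perp-\xi^\perp|^2}{r}.
$$
By (6),
$$
\nabla^2a(\zeta,\zeta)=a''\,|dr(\zeta)|^2+a'\,\nabla^2r(\zeta,\zeta)\ge M^2W|\xi-\eta|^2.
$$
This implies the first inequality in (7), and also $\nabla^2a\geq0$.

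On functions of $r$, both $\Delta_x$ and $\Delta_y$ act as $\partial_r^2+h\,\partial_r$, where $h=(n-1)\coth r$. The trace $2(a''+ha')$ of the nonnegative form $\nabla^2a$ is bounded, so $\nabla^2a$ is bounded. Also $\Delta_Z^2a=4\Delta_x^2a$, so it remains to estimate $\Delta_x^2a$.

For $r\le1$, use normal coordinates $s\in\mathbb R^n$ centered at $y$. In these coordinates $\Delta_x^2$ is a fourth-order operator with bounded coefficients independent of $y$, and $a=(1+|Ms|^2)^{1/2}\le\sqrt2\,M$. For $|\alpha|\le4$,
$$
|\partial_s^\alpha a|\lesssim a\,(M/a)^{|\alpha|}\lesssim a\,(M/a)^4=M^4W.
$$

For $r\ge1$, write
$$
\Delta_x^2a=a''''+2ha'''+(h^2+2h')a''+(h''+hh')a'.
$$
The first three terms are $O(M^4W)$ by (6). The last is $O(Me^{-2r})$, and $Me^{-2r}\lesssim Mr^{-3}\lesssim M^4W$. $\square$

The function $w(t,x,y)=u(t,x)v(t,y)$ solves $\partial_tw=i\Delta_Zw$. It satisfies the standard virial identity
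$$
I(t):=\operatorname{Im}\int_Z\bar w\,\nabla a\cdot\nabla w,\qquad
I'(t)=\int_Z\Big(2\,\nabla^2a(\nabla w,\nabla\bar w)-\tfrac12(\Delta_Z^2a)\,|w|^2\Big). \tag{8}
$$

We recall the derivation. The operator $A=\nabla a\cdot\nabla+\frac12(\Delta_Za)$ is skew-symmetric, and $I=\operatorname{Im}\int\bar w\,Aw$. By (2), $t\mapsto w(t)$ is $C^1$ with values in the domain of $\Delta_Z$, so
$$
I'=-2\operatorname{Re}\int_Z\overline{\Delta_Zw}\,Aw .
$$
For $\phi\in C_c^\infty(Z)$, the product rule gives
$$
\operatorname{Re}\,\nabla\bar\phi\cdot\nabla(A\phi)=\nabla^2a(\nabla\phi,\nabla\bar\phi)+\tfrac12\operatorname{div}\big(|\nabla\phi|^2\nabla a\big)+\tfrac14\nabla(\Delta_Za)\cdot\nabla|\phi|^2.
$$
Integrating by parts shows that $-2\operatorname{Re}\int\overline{\Delta_Z\phi}\,A\phi$ equals the last integral in (8) with $\phi$ in place of $w$. Both expressions are continuous in the norm $\|\phi\|_2+\|\Delta_Z\phi\|_2$, since $\nabla a$, $\nabla^2a$ and $\Delta_Z^2a$ are bounded. As $Z$ is complete, $C_c^\infty(Z)$ is dense in the domain of $\Delta_Z$ for this norm [10]. This proves (8).

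## 4. Proof of (4) for separated frequencies

Fix $T<\infty$. For functions or vector fields on $[-T,T]\times Z$, put
$$
\langle\phi,\psi\rangle_W=\int_{-T}^T\!\int_ZW\,\phi\cdot\bar\psi,\qquad \|\phi\|_W^2=\langle\phi,\phi\rangle_W.
$$
With $w=u(t,x)v(t,y)$ as above, define
$$
\Lambda=\sup\big\{\|w\|_W:\ f\in E_N,\ g\in E_M,\ \|f\|_2=\|g\|_2=1\big\}.
$$
Since $W\le1$, we have $\Lambda\le\sqrt{2T}<\infty$. No implicit constant below depends on $T$.

Fix $f\in E_N$ and $g\in E_M$ of norm one. The functions $\Delta_yw$ and $\Delta_x^{-1}w$ are again products of solutions, with data $(f,\Delta g)$ and $(\Delta^{-1}f,g)$ in $E_N\times E_M$. By (2) and the definition of $\Lambda$,
$$
\|w\|_W\le\Lambda,\qquad \|\Delta_yw\|_W\lesssim M^2\Lambda,\qquad \|\Delta_x^{-1}w\|_W\lesssim N^{-2}\Lambda. \tag{9}
$$

**Step 1: integration by parts.** Let $z$ stand for either $x$ or $y$, and let $\phi,\psi\in\{w,\Delta_x^{-1}w\}$. Since $|\nabla_zW|\le3MW$ by (6), integration by parts in $z$ gives
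$$
\big|\langle\Delta_z\phi,\psi\rangle_W+\langle\nabla_z\phi,\nabla_z\psi\rangle_W\big|\le3M\,\|\nabla_z\phi\|_W\|\psi\|_W. \tag{10}
$$
Taking $\psi=\phi$ and using Young's inequality, we get
$$
\|\nabla_z\phi\|_W^2\le2\|\Delta_z\phi\|_W\|\phi\|_W+9M^2\|\phi\|_W^2.
$$
Together with (9) and $M\le N$, this yields
$$
\|\nabla_yw\|_W\lesssim M\Lambda,\qquad \|\nabla_x\Delta_x^{-1}w\|_W\lesssim N^{-1}\Lambda. \tag{11}
$$

**Step 2: the virial identity.** By (2) and (6), $|I(t)|\lesssim M\|w(t)\|_2\|\nabla w(t)\|_2\lesssim MN$. Integrate (8) over $[-T,T]$ and use (7), applying the Hessian bound to the real and imaginary parts of $\nabla w$. The result is
$$
M^2\|\nabla_xw\|_W^2\lesssim MN+M^2\|\nabla_yw\|_W^2+M^4\|w\|_W^2.
$$
By (9) and (11),
$$
\|\nabla_xw\|_W\lesssim (N/M)^{1/2}+M\Lambda. \tag{12}
$$

**Step 3: absorption.** Use (10) with $z=x$, $\phi=\Delta_x^{-1}w$ and $\psi=w$. By (11) and (12),
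$$
\|w\|_W^2\le\|\nabla_x\Delta_x^{-1}w\|_W\big(\|\nabla_xw\|_W+3M\|w\|_W\big)\lesssim\frac\Lambda N\Big((N/M)^{1/2}+M\Lambda\Big).
$$
Taking the supremum over $f$ and $g$, we obtain a constant $C=C(n)$ such that
$$
\Lambda^2\le \frac{C}{\sqrt{MN}}\,\Lambda+C\,\frac MN\,\Lambda^2.
$$
Set $K=2C$. If $N\ge KM$, the last term is at most $\frac12\Lambda^2$. Since $\Lambda$ is finite, it follows that
$$
\Lambda\le 2C\,(MN)^{-1/2}.
$$
Finally, $W\ge2^{-3/2}$ where $r\le1/M$. Letting $T\to\infty$ gives (4) for $N\geq KM$. With Section 2, this proves (1) for all $N\ge M\ge1$. $\square$

## 5. Sharpness

Fix an origin $o\in X$. To write down the example we use two standard facts [8].

- The spherical functions are $\varphi_\lambda(x)=\int_{S^{n-1}}e^{(i\lambda+\rho)b(x,\omega)}\,d\omega$. Here $d\omega$ is a probability measure, and the horocycle bracket $b$ is real and satisfies $|b(x,\omega)|\le d(o,x)$.
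- The Plancherel measure $d\mu(\lambda)$ is comparable to $\lambda^{n-1}d\lambda$ on $\lambda\ge1$.

Put $\mu_L=\mu([L,2L])\simeq L^n$ and
$$
f_L=\mu_L^{-1/2}\int_L^{2L}\varphi_\lambda\,d\mu(\lambda).
$$
By Plancherel's theorem, $f_L\in E_L$ and $\|f_L\|_2=1$. Moreover,
$$
e^{it\rho^2}e^{it\Delta}f_L(x)=\mu_L^{-1/2}\int_L^{2L}\!\int_{S^{n-1}}e^{\rho b(x,\omega)}\,e^{i(\lambda b(x,\omega)-t\lambda^2)}\,d\omega\,d\mu(\lambda).
$$
If $d(o,x)\le 1/(4L)$ and $|t|\le1/(8L^2)$, the phase lies in $[-1,1]$ and $e^{\rho b}\geq e^{-\rho}$. Taking real parts gives
$$
|e^{it\Delta}f_L(x)|^2\gtrsim L^n\qquad\text{for }d(o,x)\le\frac1{4L},\quad |t|\le\frac1{8L^2}. \tag{13}
$$

Take $f=f_N$ and $g=f_M$. Choose a smooth cutoff $0\le\chi\le1$ that equals $1$ on $B(o,1/(8M))$, is supported in $B(o,1/(4M))$, and satisfies $|\nabla\chi|\lesssim M$. Let
$$
m(t)=\int_X\chi\,|u(t)|^2 .
$$
Since $\chi=1$ on $B(o,1/(8N))$, whose volume is comparable to $N^{-n}$, (13) gives $m(0)\gtrsim1$. By the equation and (2),
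$$
|m'(t)|=2\,\Big|\operatorname{Im}\int_X\bar u\,\nabla\chi\cdot\nabla u\Big|\lesssim MN.
$$
Hence there is $c=c(n)\in(0,1/8]$ such that $m(t)\gtrsim1$ for $|t|\le c/(MN)$. For these $t$, (13) gives $|v(t)|^2\gtrsim M^n$ on the support of $\chi$. Therefore
$$
\|uv\|_{L^2(\mathbb R\times X)}^2\gtrsim M^n\int_{|t|\le c/(MN)}m(t)\,dt\gtrsim\frac{M^{n-1}}N.
$$
This completes the proof of the Theorem. $\square$

**Remark.** Besides (2), the proof of (1) for $N\ge KM$ uses only two properties of $X$. First, $X$ is homogeneous, simply connected and nonpositively curved, so the curvature term in the second variation formula is nonnegative. Second, $\Delta_xr$ is a function $h(r)$, with $h$, $h'$ and $r^3(h''+hh')$ bounded on $r\geq1$. The same proof therefore gives the estimate for separated frequencies on every rank-one symmetric space of noncompact type and every Damek–Ricci space, with $n$ the real dimension. On these spaces, suitably normalized, $h$ is a linear combination of $\coth(r/2)$ and $\tanh(r/2)$.

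## References

1. J.-P. Anker and V. Pierfelice, *Nonlinear Schrödinger equation on real hyperbolic spaces*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 1853–1869.
2. V. Banica, R. Carles and G. Staffilani, *Scattering theory for radial nonlinear Schrödinger equations on hyperbolic space*, Geom. Funct. Anal. 18 (2008), 367–399.
3. J. Bourgain, *Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity*, Int. Math. Res. Not. 1998, no. 5, 253–283.
4. J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, Comm. Pure Appl. Math. 57 (2004), 987–1014.
5. M. Deng, Y. Song and R. Zhang, *Bilinear estimates for Schrödinger equation with repulsive inverse-square potential and its application*, arXiv:2609.15183.
6. C. Gavrus, *Bilinear Strichartz estimates on the hyperbolic space and the cubic NLS*, arXiv:2610.32358.
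7. A. Hassell, T. Tao and J. Wunsch, *A Strichartz inequality for the Schrödinger equation on nontrapping asymptotically conic manifolds*, Comm. Partial Differential Equations 30 (2005), 157–205.
8. S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984, Chapter IV.
9. A. D. Ionescu and G. Staffilani, *Semilinear Schrödinger flows on hyperbolic spaces: scattering in $H^1$*, Math. Ann. 345 (2009), 133–158.
10. R. S. Strichartz, *Analysis of the Laplacian on the complete Riemannian manifold*, J. Funct. Anal. 52 (1983), 48–79.
11. F. Planchon, *On the cubic NLS on 3D compact domains*, J. Inst. Math. Jussieu 13 (2014), 1–18.
12. F. Planchon and L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. (4) 42 (2009), 261–290.
13. J. Wang, *A new proof of global well-posedness for the mass-critical nonlinear Schrödinger equation and its extension to Hamiltonian systems*, arXiv:2611.41180.
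14. B. Wilson and X. Yu, *Global well-posedness and scattering for the defocusing mass-critical Schrödinger equation in the three-dimensional hyperbolic space*, preprint, 2023.
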